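\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{The Approximation Threshold for Packing Disjoint Bilinear and Two-Stage Adjustable Robust Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well $\mb x^T\mb y$ can be maximized in polynomial time over a product of two packing polytopes with $m$ constraints each. The threshold is $\kappa\ln m$, where $\kappa=4\min_{\lambda>0}(e^\lambda-1)/\lambda^2\approx6.177$: a deterministic algorithm achieves the ratio $(\kappa+o(1))\ln m$, and achieving $(\kappa-\epsilon)\ln m$ is NP-hard. The previous guarantee, due to El Housni, Foussoul and Goyal, was $O((\log m/\log\log m)^2)$. For polytopes with $m_1\le m_2$ constraints, our ratio is an explicit function of order $\log m_2/\log(2+\log m_2/\log m_1)$, and the numbers of constraints can be replaced by column sparsities. The same threshold holds for two-stage adjustable robust covering under a packing uncertainty set. Affine policies attain it, so their worst-case ratio is the best possible in polynomial time, including the leading constant, unless $\mathrm P=\mathrm{NP}$. We also give explicit instances on which our analysis of affine policies is asymptotically exact.
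\end{abstract}

\section{Introduction}

A packing disjoint bilinear program is a problem of the form
\begin{equation}\tag{PDB}\label{eq:pdb}
z_{\sf PDB}=\max\{\mb x^T\mb y\mid \mb P\mb x\le\mb p,\ \mb Q\mb y\le\mb q,\ \mb x,\mb y\ge\mb 0\},
\end{equation}
where $\mb P\in\R_+^{m_1\times n}$, $\mb Q\in\R_+^{m_2\times n}$, the vectors $\mb p,\mb q$ are non-negative, and the feasible region is bounded. El Housni, Foussoul and Goyal \cite{EFG} round a linear relaxation of \ref{eq:pdb} and obtain the approximation ratio $O(\frac{\log m_1}{\log\log m_1}\frac{\log m_2}{\log\log m_2})$. Throughout, we write ratios as numbers that are at least one.

A main reason to study \ref{eq:pdb} is its role in the two-stage adjustable robust problem
\begin{equation}\tag{AR}\label{eq:ar}
z_{\sf AR}=\min_{\mb x\in\mathcal X}\ \mb c^T\mb x+\mathcal Q(\mb x),\qquad
\mathcal Q(\mb x)=\max_{\mb h\in\mathcal U}\min_{\mb y\ge\mb 0}\{\mb d^T\mb y\mid\mb A\mb x+\mb B\mb y\ge\mb h\}.
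\end{equation}
In this model $\mathcal X\subseteq\R_+^{n'}$ is a polyhedral cone, $\mb A\in\R^{m\times n'}$ is arbitrary, and $\mb B\in\R_+^{m\times n}$, $\mb c$ and $\mb d$ are non-negative. The demand ranges over a packing polytope $\mathcal U=\{\mb h\ge\mb 0\mid\mb R\mb h\le\mb r\}$ with $\mb R\in\R_+^{L\times m}$ and $\mb r\in\R_+^L$. When $\mb A=\mb 0$, dualizing the inner minimum turns \ref{eq:ar} into \ref{eq:pdb} with $m_1=n$ and $m_2=L$. The standard tractable approximation of \ref{eq:ar}, due to Ben-Tal et al.\ \cite{BGGN}, requires $\mb y$ to be an affine function of $\mb h$. We denote its optimal cost by $z_{\sf AFF}$.

Feige et al.\ \cite{FJMM} prove a hardness of $\Omega(\frac{\log n}{\log\log n})$ for \ref{eq:ar} when $\mathcal U$ is a box cut by a single budget constraint, assuming that 3SAT on $N$ variables cannot be solved in time $2^{O(\sqrt N)}$. El Housni and Goyal \cite{EG} show that affine policies match this order for a single budget, and that they lose $O(\frac{\log^2n}{\log\log n})$ for disjoint budgets. For general packing sets, the best bound we know of is the ratio $O(\frac{\log n}{\log\log n}\frac{\log L}{\log\log L})$ of El Housni et al.\ \cite{EFG}. Recently, Lecl\`ere \cite{Lec} characterized when affine policies are exact for all right-hand sides, which is a separate question from the size of their loss.

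Thus, when the two polytopes have comparable numbers of constraints, the known upper bound is the square of the known lower bound. This paper closes that gap up to a factor $1+o(1)$.

\subsection{Our Contributions}

All our bounds are expressed by one function. For $a,b,s>0$, let
\begin{equation}\label{eq:rho}
\zeta(a,s)=\min_{\lambda>0}\frac{a+s(e^\lambda-1)}{\lambda},\qquad
\rho(a,b)=\inf_{s>0}\frac{\zeta(a,s)\,\zeta(b,s)}{s}.
\end{equation}
The number $\zeta(a,s)$ is the level at which the Chernoff bound for a Poisson variable of mean $s$ equals $e^{-a}$. We show in Lemma~\ref{lm:rho} that
\[
\rho(a,a)=\kappa a,\quad \kappa=4\min_{\lambda>0}\frac{e^\lambda-1}{\lambda^2}\approx 6.177,
\qquad\text{and}\qquad
\rho(a,b)=\Theta\Big(\frac{b}{1+\ln(b/a)}\Big)\ \text{ for } a\le b.
\]

\subsubsection{The Threshold for PDB.}

\head{Algorithm.} Let $\Delta_1,\Delta_2\ge2$ be integers that bound the number of non-zero entries in any column of $\mb P$ and of $\mb Q$, respectively. The choice $\Delta_k=\max\{m_k,2\}$ is always valid. In our upper bounds, $o(1)$ denotes a bounded quantity that vanishes as $\max\{\Delta_1,\Delta_2\}\to\infty$.

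\begin{theorem}\label{th:pdb}
A deterministic polynomial-time algorithm approximates \ref{eq:pdb} within a factor $(1+o(1))\,\rho(\ln\Delta_1,\ln\Delta_2)$. In particular, it achieves the ratio $(\kappa+o(1))\ln\max\{m_1,m_2\}$.
\end{theorem}

The rounding in \cite{EFG} samples the LP solution once and loses one scaling factor for each polytope. We sample it $s$ times. The objective then grows by a factor $s$, while the two scaling factors grow slowly until $s$ is logarithmic. The function $\rho$ records the best tradeoff. Rounding at a logarithmic scale appears in the work of Gupta et al.\ \cite{GNR} on robust set cover under a cardinality constraint. We combine it with the alteration method for column-sparse packing (Bansal et al.\ \cite{BKNS}) and with pessimistic estimators (Raghavan \cite{Rag}).

\head{Hardness.} Our main technical result is that no efficient algorithm improves on this rounding, even by a constant factor.

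\begin{theorem}\label{th:hard}
Fix $\epsilon>0$ and a rational $r\ge1$. It is NP-hard to approximate $z_{\sf PDB}$ within a factor $(1-\epsilon)\,\rho(\ln m_1,\ln m_2)$ on instances with $m_2=\lceil m_1^r\rceil$. In particular, the ratio $(\kappa-\epsilon)\ln m$ is NP-hard to achieve when $m_1=m_2=m$.
\end{theorem}

The reduction starts from the label cover instances of Dinur and Steurer \cite{DS}. Its constraints are indexed by partitions of the label set, an idea from the set cover reductions of Lund and Yannakakis \cite{LY} and Feige \cite{Fei}; see also \cite{FJMM}. We assemble the partitions block by block, in the manner of Naor et al.\ \cite{NSS}. The new part is the analysis. It associates a compound Poisson law with any feasible solution, and shows that the best such law has a single jump size, as in our algorithm.

\subsubsection{The Threshold for the Two-Stage Problem AR.}

\head{Algorithm.} For \ref{eq:ar}, let $\Delta_1,\Delta_2\ge2$ bound the number of non-zero entries in any row of $\mb B$ and in any column of $\mb R$. These numbers are at most $n$ and $L$. We sharpen the analysis of the LP restriction of \cite{EFG}, recalled in Section~\ref{sec:ar}, whose value is denoted by $z_{\sf LP\text{-}AR}$.

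\begin{theorem}\label{th:ar}
Every instance of \ref{eq:ar} satisfies
\[
z_{\sf AR}\le z_{\sf AFF}\le z_{\sf LP\text{-}AR}\le(1+o(1))\,\rho(\ln\Delta_1,\ln\Delta_2)\,z_{\sf AR}.
\]
\end{theorem}

The ratio is always $O(\log n+\log L)$. It is $(1+o(1))\frac{\ln n}{\ln\ln n}$, whatever the value of $L$, if each demand appears in at most $(\log n)^{O(1)}$ constraints of $\mathcal U$. Disjoint budgets have $\Delta_2=2$, so for them we remove a factor $\log n$ from the bound of \cite{EG} and match the order of the hardness in \cite{FJMM}. The bound of \cite{EG} also applies to first-stage polyhedra that are not cones, which we do not treat.

\head{Optimality of Affine Policies.} Theorem~\ref{th:ar} is sharp in two senses. The second needs no complexity assumption.

\begin{theorem}\label{th:aff}
{\normalfont(a)} Fix $\epsilon>0$ and a rational $r\ge1$. It is NP-hard to approximate the value $z_{\sf AR}$ within a factor $(1-\epsilon)\rho(\ln n,\ln L)$ on instances with $L=\lceil n^r\rceil$, and likewise on instances with $n=\lceil L^r\rceil$.

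{\normalfont(b)} Let $n,L\to\infty$ with $\ln\ln\max\{n,L\}=o(\ln\min\{n,L\})$. There are instances of \ref{eq:ar} with these parameters for which $z_{\sf AFF}\ge(1-o(1))\,\rho(\ln n,\ln L)\,z_{\sf AR}>0$.
\end{theorem}

\section{A Logarithmic Approximation for PDB}\label{sec:pdb}

This section proves Theorem~\ref{th:pdb}. For an integer $s\ge3$, put $\zeta_k=1+\zeta(\ln(s\Delta_k),s)$ for $k=1,2$. Our guarantee for finite parameters is
\begin{equation}\label{eq:rhohat}
\hat\rho=\min_{s\ge3}\frac{\zeta_1\zeta_2}{s-2}.
\end{equation}
Since $\zeta_k\ge s$, the quotient is at least $s$. The minimum is therefore found by trying every $s$ up to the value of the quotient at $s=3$. In this section and in Section~\ref{sec:ar}, the symbols $s,\zeta_1,\zeta_2$ refer to a minimizer. The following estimates are proved in Appendix~\ref{app:rho}.

\begin{lemma}\label{lm:rho}
{\normalfont(a)} The function $\rho$ is symmetric, non-decreasing, continuous and homogeneous of degree one, and $\rho(a,a)=\kappa a$.

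{\normalfont(b)} For $a\le b$ we have $\rho(a,b)\ge b/(1+\ln(b/a))$. As $b/a\to\infty$, $\rho(a,b)=(1+o(1))\,b/\ln(b/a)$.

{\normalfont(c)} As $\max\{\Delta_1,\Delta_2\}\to\infty$, $\hat\rho\le(1+o(1))\,\rho(\ln\Delta_1,\ln\Delta_2)$.
\end{lemma}

We state the rounding step in a form that also serves the two-stage problem. The all-ones vector is denoted by $\mb e$.

\begin{lemma}[Structural Property]\label{lm:round}
Let $\mb M^1,\mb M^2$ be matrices with $N$ columns and entries in $[0,1]$, where each column of $\mb M^k$ has at most $\Delta_k$ non-zero entries. Let $\bm\omega\in[0,1]^N$ satisfy $\mb M^k\bm\omega\le\mb e$ for $k=1,2$, and let $\mb g\in\R^N$. Then there is $\tilde{\bm\omega}\in\mathbb Z_+^N$ such that
\[
\mb M^1\tilde{\bm\omega}\le\zeta_1\mb e,\qquad \mb M^2\tilde{\bm\omega}\le\zeta_2\mb e,\qquad \mb g^T\tilde{\bm\omega}\ge(s-2)\,\mb g^T\bm\omega.
\]
It can be found deterministically with polynomially many arithmetic operations and exponentials.
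\end{lemma}

\begin{proof}
Dropping the coordinates with $g_i<0$ keeps the hypotheses and does not decrease $\mb g^T\bm\omega$, so assume $\mb g\ge\mb 0$. Make $s$ copies of each coordinate. A copy $c$ inherits the column, the weight $g_c$ and the value $\omega_c$ of its coordinate. Select the copies independently, with indicators $\chi_c$ of mean $\omega_c$. Let $\ell^k_{jc}=\sum_{c'\ne c}M^k_{jc'}\chi_{c'}$ be the load that the other copies put on row $j$ of $\mb M^k$.

Keep a selected copy $c$ if $\ell^k_{jc}\le\zeta_k-1$ for all $k,j$ with $M^k_{jc}>0$, and let $\tilde\omega_i$ be the number of kept copies of $i$. If a kept copy $c$ has a non-zero entry in a row, then the load of that row is at most $\ell^k_{jc}+1\le\zeta_k$. All other rows have load zero. Hence the first two inequalities always hold.

Let $\lambda_k$ attain the minimum defining $\zeta(\ln(s\Delta_k),s)$. For every outcome,
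\[
\mb g^T\tilde{\bm\omega}\ \ge\ \Phi:=\sum_c g_c\chi_c\Big(1-\sum_{k=1}^2\ \sum_{j:\,M^k_{jc}>0}e^{\lambda_k(\ell^k_{jc}-\zeta_k+1)}\Big),
\]
because the bracket is at most one and is negative for a selected copy that is not kept. From $e^{\lambda u}-1\le(e^\lambda-1)u$ for $u\in[0,1]$ and $\mb M^k\bm\omega\le\mb e$, we get
\[
\E\, e^{\lambda_k(\ell^k_{jc}-\zeta_k+1)}\le\exp\big(s(e^{\lambda_k}-1)-\lambda_k(\zeta_k-1)\big)=\frac1{s\Delta_k}.
\]
Since $\chi_c$ is independent of the loads $\ell^k_{jc}$, it follows that $\E\Phi\ge s\,\mb g^T\bm\omega\,(1-2/s)$.

Finally, $\Phi$ is a sum of polynomially many terms, each of which is a product of functions of single indicators. Its conditional expectations are therefore explicit. Fix the indicators one at a time, never letting the conditional expectation decrease. The final outcome has $\Phi\ge(s-2)\mb g^T\bm\omega$.
\end{proof}

\head{LP Relaxation and Rounding.} Let $\theta_i$ and $\gamma_i$ be the largest feasible values of $x_i$ and $y_i$ in \ref{eq:pdb}. Coordinates with $\theta_i\gamma_i=0$ can be deleted. Writing $\mb P_i,\mb Q_i$ for columns, the relaxation of \cite{EFG} is
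\begin{equation}\tag{LP-PDB}\label{eq:lp}
z_{\sf LP\text{-}PDB}=\max_{\bm\omega\ge\mb 0}\Big\{\sum_i\theta_i\gamma_i\omega_i\ \Big|\ \sum_i\theta_i\mb P_i\omega_i\le\mb p,\ \ \sum_i\gamma_i\mb Q_i\omega_i\le\mb q\Big\}.
\end{equation}
A feasible pair $(\mb x,\mb y)$ gives the feasible point $\omega_i=x_iy_i/(\theta_i\gamma_i)$ of the same value, so $z_{\sf PDB}\le z_{\sf LP\text{-}PDB}$.

\begin{proof}[Proof of Theorem~\ref{th:pdb}]
Let $\bm\omega$ be optimal for \ref{eq:lp}. Set $M^1_{ji}=\theta_iP_{ji}/p_j$, $M^2_{ji}=\gamma_iQ_{ji}/q_j$ and $g_i=\theta_i\gamma_i$, with the convention $0/0=0$. By the definition of $\theta_i$ and $\gamma_i$, the entries of $\mb M^1$, $\mb M^2$ and $\bm\omega$ lie in $[0,1]$. Compute $\tilde{\bm\omega}$ by Lemma~\ref{lm:round} and return
\[
x_i=\theta_i\tilde\omega_i/\zeta_1,\qquad y_i=\gamma_i\tilde\omega_i/\zeta_2 .
\]
This pair is feasible. Since $\tilde\omega_i^2\ge\tilde\omega_i$ for integers,
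\[
\mb x^T\mb y=\frac{\sum_ig_i\tilde\omega_i^2}{\zeta_1\zeta_2}\ge\frac{s-2}{\zeta_1\zeta_2}\,z_{\sf LP\text{-}PDB}\ge\frac{z_{\sf PDB}}{\hat\rho}.
\]
Lemma~\ref{lm:rho}(c) gives the stated ratio. Rounding $\zeta_1,\zeta_2$ upward and computing the other quantities to polynomially many bits costs only a further factor $1+o(1)$.
\end{proof}

\section{A Matching Hardness of Approximation}\label{sec:hard}

This section proves Theorem~\ref{th:hard}. A \emph{projection game} $G$ consists of a bipartite multigraph $(U,V,E)$ without isolated vertices, label sets $\Gamma$ and $\Sigma$, and a map $\pi_e:\Gamma\to\Sigma$ for each edge. An assignment of labels from $\Gamma$ to $U$ and from $\Sigma$ to $V$ satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$. The largest fraction of edges that can be satisfied is $\val(G)$. The size of $G$ is $N=\max\{|E|,|\Gamma|,|\Sigma|\}$, and $E(v)$ is the set of edges at $v$. We use three known results.

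\begin{itemize}
\item \emph{Label cover} (Dinur and Steurer \cite{DS}). For every constant $c>0$, it is NP-hard to distinguish $\val(G)=1$ from $\val(G)\le(\ln N)^{-c}$.\footnote{Edge weights and partially defined maps, which \cite{DS} also allows, are removed by replicating edges and sending inadmissible labels to a new label private to the edge.}
\item \emph{Parallel repetition} (Raz \cite{Raz}; see also \cite{DS}). If $\val(G)<1$, the value of the $T$-fold product of $G$ decreases exponentially in $T$. This is needed only in Section~\ref{sec:aff}.
\item \emph{Cram\'er's theorem} (see \cite{CP}). For i.i.d.\ real variables $Z_i$ and every real $\tau$,
\[
\lim_{M\to\infty}\tfrac1M\ln\Prb(Z_1+\dots+Z_M\ge\tau M)=-\sup_{\lambda\ge0}\big(\lambda\tau-\ln\E e^{\lambda Z_1}\big).
\]
\end{itemize}
We assume that every $|E(v)|$, $v\in V$, is a power of two. This can be arranged by duplicating some edges once, which preserves satisfiability and at most doubles the value.

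\head{The Polytopes.} The coordinates are the pairs $(u,\alpha)\in U\times\Gamma$. For a vector $\mb x\ge\mb 0$, an edge $e=(u,v)$ and $\beta\in\Sigma$, let
\[
X(e,\beta)=\sum_{\alpha:\,\pi_e(\alpha)=\beta}x_{u,\alpha},
\]
and define $Y(e,\beta)$ from $\mb y$ in the same way. Each vertex $v\in V$ and map $\sigma:\Sigma\to E(v)$ give a \emph{partition constraint}
\begin{equation}\label{eq:part}
\sum_{\beta\in\Sigma}X(\sigma(\beta),\beta)\le1 .
\end{equation}
For a real $a\ge3$ and an integer $t\ge4$, we define a polytope $\mathcal P_t(a)$ by non-negativity and a selection of these constraints. We first include all constant maps $\sigma$. They say that $\sum_\alpha x_{u,\alpha}\le1$ for every $u$.

The other maps split $\Sigma$ into $k$ blocks and use one of $W$ candidate maps on each block. Call a pair of positive integers $(k,W)$ \emph{admissible for $a$} if
\[
k\le a,\qquad W\le a^3,\qquad W^k\le e^a .
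\]
Let $q$ be the least power of two with $q\ge N(a^3+1)$. Identify the pairs $(\beta,w)$, where $\beta\in\Sigma$ and $w\in\{0,\dots,\lfloor a^3\rfloor\}$, with distinct elements of the field $\mathbb F_q$. For each $v$, fix a map $\phi_v:\mathbb F_q\to E(v)$ whose fibers have equal size. For each $k$, fix disjoint sets $F_1,\dots,F_k\subseteq\mathbb F_q$ of size $\lfloor q/k\rfloor$.

Given $v$, an admissible $(k,W)$ and a polynomial $f$ over $\mathbb F_q$ of degree less than $t$, define blocks and candidates by
\[
\Sigma_l=\{\beta\mid f(\beta,0)\in F_l\}\quad(l\in[k]),\qquad \sigma_w(\beta)=\phi_v(f(\beta,w))\quad(w\in[W]).
\]
For every $(w_1,\dots,w_k)\in[W]^k$, include \eqref{eq:part} for the map that equals $\sigma_{w_l}$ on $\Sigma_l$ and equals $\sigma_1$ outside the blocks. We do this for all $v$, $(k,W)$ and $f$. The number of constraints of $\mathcal P_t(a)$ is at most
\begin{equation}\label{eq:count}
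N+Na^4q^te^a\le(Na)^{O(t)}e^a .
\end{equation}
For $a\le b$, our instance is
\[
z_t(G,a,b)=\max\Big\{\frac1{|E|}\sum_{u\in U}\deg(u)\sum_{\alpha\in\Gamma}x_{u,\alpha}y_{u,\alpha}\ \Big|\ \mb x\in\mathcal P_t(a),\ \mb y\in\mathcal P_t(b)\Big\}.
\]
Rescaling the coordinates of $\mb y$ puts it in the form \ref{eq:pdb}. If $\val(G)=1$, the indicator vector of a satisfying assignment meets every partition constraint with equality, so $z_t(G,a,b)\ge1$. The next lemma covers the other case.

\begin{lemma}[Soundness]\label{lm:sound}
For every $\epsilon>0$ there are $t$ and $a_0$ such that $z_t(G,a,b)\le(1+\epsilon)/\rho(a,b)$ whenever $b\ge a\ge a_0$ and $\val(G)\le b^{-7}$.
\end{lemma}

\begin{proof}
If the lemma fails for some $\epsilon$, there is a sequence of counterexamples with $t\to\infty$ and $a\to\infty$. Pass to a subsequence along which $b/a\to r\in[1,\infty]$. We suppress the index of the sequence, and write $z=z_t(G,a,b)$ and $(\mb x,\mb y)$ for an optimal solution.

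\head{Step 1: Reduction to one vertex.} Draw $v$ with probability $|E(v)|/|E|$. By non-negativity,
\[
z\le\E_v\Big[\frac1{|E(v)|}\sum_{e\in E(v)}\sum_\beta X(e,\beta)Y(e,\beta)\Big],
\]
and the quantity in brackets is at most one. Call $v$ \emph{bad} if some $\beta$ has $X(e,\beta)\ge b^{-2}$ for more than a $b^{-3}$ fraction of the edges $e\in E(v)$. Give each bad vertex such a label, and label each $u$ at random so that $\alpha$ has probability at least $x_{u,\alpha}$. This shows $\val(G)\ge b^{-5}\,\Prb(v\text{ is bad})$. Hence $v$ is bad with probability at most $b^{-2}$, and we can fix a vertex $v$ that is not bad and whose bracket is at least $z-b^{-2}$.

Discard the pairs $(e,\beta)\in E(v)\times\Sigma$ with $X(e,\beta)<b^{-2}$, and reset $X$ and $Y$ to zero on them. This lowers the bracket by at most $b^{-2}$ and preserves the inequalities \eqref{eq:part} at $v$. Let $\nu$ be the measure with mass $1/|E(v)|$ on each remaining pair. Then $0\le X,Y\le1$ and
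\begin{equation}\label{eq:local}
z\le\int XY\,d\nu+\frac2{b^2},\qquad \int X\,d\nu\le1,\qquad\int Y\,d\nu\le1,\qquad \nu(E(v)\times\{\beta\})\le b^{-3}\ \ \forall\beta.
\end{equation}
Since $\rho(a,b)\le\kappa b$, the term $2/b^2$ is $o(1/\rho(a,b))$.

Now fix $(k,W)$ admissible for $a$, and choose $f$ uniformly at random. Its values are uniform and $t$-wise independent. A label falls in a given block with probability $p=\lfloor q/k\rfloor/q$, and $\frac1{k+1}\le p\le\frac1k$ because $q\ge k(k+1)$. For every $f$, the polytope contains the constraint that uses the heaviest candidate on each block. Averaging these constraints over $f$ shows that some index $l$ satisfies
\begin{equation}\label{eq:block}
\E\max_{w\in[W]}\sum_{\beta\in\Sigma_l}X(\sigma_w(\beta),\beta)\le\frac1k .
\end{equation}
The same holds for $Y$ when $(k,W)$ is admissible for $b$.

\head{Step 2: Large values are rare.} Fix $\eta\in(0,1]$. We claim that, once $a$ is large in terms of $\eta$, every $H\ge3$ satisfies
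\begin{equation}\label{eq:tail}
a\int_{aX\ge H}X^2\,d\nu\le\frac{48}\eta\Big(He^{-H/(1+2\eta)}+a^{-2}\Big),
\end{equation}
and that the same holds with $(Y,b)$ in place of $(X,a)$.

Let $3\le\tau\le a$. Take $k=\lceil(1+\eta)a/\tau\rceil\le3a/\tau$ and $W=\lfloor\min\{e^{a/k},a^3\}\rfloor$. This pair is admissible. Let $l$ satisfy \eqref{eq:block}. Let $Z_\beta$ count the indices $w\in[W]$ for which $\beta\in\Sigma_l$ and $aX(\sigma_w(\beta),\beta)\ge\tau$, and put $Z=\sum_\beta Z_\beta$. Then $\E Z=pW\nu(aX\ge\tau)$.

By $4$-wise independence the $Z_\beta$ are uncorrelated, and \eqref{eq:local} gives $\E Z_\beta^2\le(1+Wb^{-3})\E Z_\beta\le2\E Z_\beta$. Thus $\E Z^2\le(\E Z)^2+2\E Z$, and the Cauchy--Schwarz inequality yields $\Prb(Z>0)\ge\E Z/(\E Z+2)$. On the other hand, \eqref{eq:block} gives $\Prb(Z>0)\le a/(k\tau)\le1/(1+\eta)$. Therefore $\E Z\le2/\eta$.

If $\tau\le\eta a$, then $a/k\ge\tau/(1+2\eta)$. Otherwise $k\le3/\eta$, so $e^{a/k}\ge a^3$ for large $a$. In both cases $1/W\le2(e^{-\tau/(1+2\eta)}+a^{-3})$. Using $1/p\le k+1\le4a/\tau$, we obtain
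\[
\nu(aX\ge\tau)\le\frac{16a}{\eta\tau}\big(e^{-\tau/(1+2\eta)}+a^{-3}\big).
\]
For $H\le a$ it follows that
\[
a^2\!\int_{aX\ge H}\!X^2d\nu=H^2\nu(aX\ge H)+\int_H^a\!2\tau\,\nu(aX\ge\tau)\,d\tau\le\frac{16a}\eta\Big((H+6)e^{-H/(1+2\eta)}+2a^{-2}\Big),
\]
which implies \eqref{eq:tail}. For $H>a$ the integral is zero. The proof for $(Y,b)$ is identical, since $Wb^{-3}\le1$ still holds.

\head{Step 3: The case $r=\infty$.} Taking $\eta=1$ and $H=3$ in \eqref{eq:tail}, and using $\int X\,d\nu\le1$, gives $\int X^2d\nu=O(1/a)$. Now fix any $\eta\in(0,1]$ and let $H=(1+2\eta)\ln(b/a)$. By Cauchy--Schwarz and \eqref{eq:tail} for $Y$,
\[
b\int XY\,d\nu\le H+b\Big(\int X^2d\nu\int_{bY\ge H}Y^2d\nu\Big)^{1/2}\le H+O\big(\sqrt{H/\eta}\big).
\]
By Lemma~\ref{lm:rho}(b), $\limsup\rho(a,b)\,z\le1+2\eta$. This is a contradiction when $2\eta<\epsilon$. From now on $r$ is finite.

\head{Step 4: A compound Poisson limit.} Fix $H\ge3$ so large that $\delta:=2/H+96He^{-H/3}$ is less than $\epsilon/\rho(1,r)$. Push the measure $\nu/a$ forward by the map $(aX,aY)$, and restrict the result to the square $K=[1/H,H]^2$. By \eqref{eq:local}, the restricted measure has mass at most $H$. Along a subsequence it converges weakly to a finite measure $\mu$ on $K$. We write $(\xi_1,\xi_2)$ for a point of $K$.

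The pairs with $aX<1/H$ or $aY<1/H$ contribute at most $2/H$ to $a\int XY\,d\nu$. The pairs with $aX>H$ or $aY>H$ contribute at most $96He^{-H/3}+o(1)$, by the bound $XY\le\max\{X,Y\}^2$, by $a\le b$, and by \eqref{eq:tail} with $\eta=1$. Hence
\begin{equation}\label{eq:J}
\limsup\, az\le J+\delta,\qquad\text{where } J=\int\xi_1\xi_2\,d\mu .
\end{equation}
Let $\Lambda_j(\lambda)=\int(e^{\lambda\xi_j}-1)\,d\mu$, and put $r_1=1$ and $r_2=r$. We claim that
\begin{equation}\label{eq:ld}
\inf_{\lambda>0}\frac{r_j+\Lambda_j(\lambda)}\lambda\le1\qquad(j=1,2).
\end{equation}

Suppose instead that for some $j$ the infimum is at least $\tau^2$, with $\tau>1$. Since $\Lambda_j(\lambda)\ge0$ for $\lambda\ge0$,
\begin{equation}\label{eq:rate}
\sup_{\lambda\ge0}\big(\lambda\tau-\Lambda_j(\lambda)\big)\le\frac1\tau\sup_{\lambda\ge0}\big(\lambda\tau^2-\Lambda_j(\lambda)\big)\le\frac{r_j}\tau .
\end{equation}
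Fix $c\in(r_j/\tau,r_j)$ and a positive integer $M$. Let $k=\lfloor a/M\rfloor$ and $W=\lfloor e^{cM}\rfloor$. Far enough along the sequence, $(k,W)$ is admissible for $a$ if $j=1$, and for $b$ if $j=2$. Let $\Xi$ equal $aX$ (if $j=1$) or $aY$ (if $j=2$) on the pairs mapped into $K$, and zero on all other pairs. For a suitable block $l$, \eqref{eq:block} shows that the variables
\[
S_w=\sum_{\beta\in\Sigma_l}\Xi(\sigma_w(\beta),\beta)\quad(w\in[W])\qquad\text{satisfy}\qquad\E\max_wS_w\le a/k=M+o(1).
\]

We now find the limit law of $(S_1,\dots,S_W)$, with $M$ and $W$ fixed. Assume first that all values of $f$ are independent. Let $\nu_\beta$ be the $\nu$-mass of the pairs in $E(v)\times\{\beta\}$ that are mapped into $K$, so that $\nu_\beta\le b^{-3}$ and $\sum_\beta\nu_\beta\le Ha$. Put $\psi_\beta(\lambda)=\int_{E(v)\times\{\beta\}}(e^{\lambda\Xi}-1)\,d\nu$, which is $O(\nu_\beta)$ for fixed $\lambda$. For fixed real $\lambda_1,\dots,\lambda_W$,
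\begin{align*}
\ln\E e^{\sum_w\lambda_wS_w}&=\sum_\beta\ln\Big(1+p\Big[\prod_w(1+\psi_\beta(\lambda_w))-1\Big]\Big)\\
&=p\sum_w\sum_\beta\psi_\beta(\lambda_w)+O\Big(p\sum_\beta\nu_\beta^2\Big)\ \longrightarrow\ M\sum_w\Lambda_j(\lambda_w),
\end{align*}
by weak convergence and $pa\to M$. The limit is the logarithmic moment generating function of independent compound Poisson variables $S_1^*,\dots,S_W^*$. Each $S_w^*$ is a sum of $M$ i.i.d.\ variables with logarithmic moment generating function $\Lambda_j$. In particular, all mixed moments of $(S_w)$ converge to those of $(S_w^*)$.

Each summand of $S_w$ depends on two values of $f$. So the mixed moments of degree at most $t/2$ are unchanged when $f$ is only $t$-wise independent. As $t\to\infty$, all mixed moments still converge. The limit law has a finite moment generating function and is determined by its moments, so $(S_w)$ converges to $(S_w^*)$ in distribution. Fatou's lemma gives
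\[
\E\max_wS^*_w\le M .
\]
This holds for every $M$, with the same $\mu$. However, Cram\'er's theorem and \eqref{eq:rate} give $\Prb(S_1^*\ge\tau M)\ge e^{-(r_j/\tau+o(1))M}$ as $M\to\infty$. Then $W\,\Prb(S_1^*\ge\tau M)\to\infty$, and by independence $\E\max_wS_w^*\ge(1-o(1))\tau M$. This contradiction proves \eqref{eq:ld}.

\head{Step 5: One jump size is optimal.} We deduce from \eqref{eq:ld} that $J\le1/\rho(1,r)$. Assume $J>0$. Let $\E'$ denote expectation under the probability measure $\xi_1\xi_2\,d\mu/J$, and set
\[
\bar\xi_j=\exp(\E'\ln\xi_j),\qquad s=J/(\bar\xi_1\bar\xi_2).
\]
For every integer $i\ge1$, Jensen's inequality gives
\[
\int\xi_1^i\,d\mu=J\,\E'\big[\xi_1^{i-1}\xi_2^{-1}\big]\ge J\,\bar\xi_1^{\,i-1}\bar\xi_2^{\,-1}=s\,\bar\xi_1^{\,i},
\]
and likewise for $\xi_2$. Summing the exponential series yields $\Lambda_j(\lambda)\ge s(e^{\lambda\bar\xi_j}-1)$ for $\lambda>0$. By \eqref{eq:ld} and \eqref{eq:rho}, we get $\bar\xi_j\,\zeta(r_j,s)\le1$. Therefore
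\[
J=s\,\bar\xi_1\bar\xi_2\le\frac s{\zeta(1,s)\zeta(r,s)}\le\frac1{\rho(1,r)} .
\]
Since $\rho(a,b)/a\to\rho(1,r)$, inequality \eqref{eq:J} now gives $\limsup\rho(a,b)z\le1+\delta\rho(1,r)<1+\epsilon$. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Take $t$ from Lemma~\ref{lm:sound}; it depends only on $\epsilon$. Let $G$ be a label cover instance with $c=8$, and set $a=C\ln N$ and $b=ra$. By \eqref{eq:count}, we can choose the constant $C$ so that, for large $N$, the two polytopes have at most $e^{(1+\epsilon)a}$ and $e^{(1+\epsilon)b}$ constraints. They can be written down in polynomial time. Repeat constraints until $m_1=\lceil e^{(1+\epsilon)a}\rceil$ and $m_2=\lceil m_1^r\rceil$. For large $N$, Lemma~\ref{lm:rho}(a) gives $\rho(\ln m_1,\ln m_2)\le(1+2\epsilon)\rho(a,b)$.

If $\val(G)=1$, the optimum is at least one. In the other case $\val(G)=O((\ln N)^{-8})$, which is at most $b^{-7}$ for large $N$, so the optimum is at most $(1+\epsilon)/\rho(a,b)$. The ratio between the two cases exceeds $(1-3\epsilon)\rho(\ln m_1,\ln m_2)$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof.
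\end{proof}

\section{From PDB to the Two-Stage Problem}\label{sec:ar}

This section proves Theorem~\ref{th:ar}. Let $\mathcal Z=\{\mb z\ge\mb 0\mid\mb B^T\mb z\le\mb d\}$. By LP duality,
\begin{equation}\label{eq:Q}
\mathcal Q(\mb x)=\max\{(\mb h-\mb A\mb x)^T\mb z\mid\mb h\in\mathcal U,\ \mb z\in\mathcal Z\}.
\end{equation}
Let $\theta_i=\max_{\mb z\in\mathcal Z}z_i$ and $\gamma_i=\max_{\mb h\in\mathcal U}h_i$. We may assume $0<\theta_i<\infty$. Indeed, a row with $\theta_i=0$ can be covered at no cost and deleted. A row with $\theta_i=\infty$ is the first-stage constraint $(\mb A\mb x)_i\ge\gamma_i$. It can be moved into $\mathcal X$, because we only use that $\mathcal X$ is closed under multiplication by scalars that are at least one.

\head{The Linear Restriction.} With $\mb R_i$ the $i$-th column of $\mb R$, consider
\begin{equation}\tag{LP-AR}\label{eq:lpar}
\begin{aligned}
z_{\sf LP\text{-}AR}=\min\quad&\mb c^T\mb x+\mb d^T\mb y+\mb r^T\bm\alpha\\
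\text{s.t.}\quad&\theta_i(\mb A\mb x+\mb B\mb y)_i+\gamma_i\mb R_i^T\bm\alpha\ge\theta_i\gamma_i&&\forall i,\\
&\theta_i(\mb A\mb x+\mb B\mb y)_i\ge0&&\forall i,\\
&\mb x\in\mathcal X,\quad\mb y\ge\mb 0,\quad\bm\alpha\ge\mb 0 .
\end{aligned}
\end{equation}
If $\mb A\mb x\ge\mb 0$ on $\mathcal X$, the second family of constraints is redundant and this is the LP of \cite{EFG}. That paper reduces the general case to this one at the price of a factor two. We avoid the factor by also rounding the dual variables of the second family. The policy in the next lemma is from \cite{EFG}.

\begin{lemma}\label{lm:policy}
$z_{\sf AFF}\le z_{\sf LP\text{-}AR}$.
\end{lemma}

\begin{proof}
By duality, there is $\mb v_i\ge\mb 0$ with $(\mb B\mb v_i)_i\ge1$ and $\mb d^T\mb v_i=\theta_i$. Given a feasible point $(\mb x,\mb y,\bm\alpha)$ of \ref{eq:lpar}, let
\[
\mb y(\mb h)=\mb y+\sum_i\frac{\mb R_i^T\bm\alpha}{\theta_i}\,h_i\mb v_i .
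\]
For $\mb h\in\mathcal U$, this vector is non-negative and costs $\mb d^T\mb y+\bm\alpha^T\mb R\mb h\le\mb d^T\mb y+\mb r^T\bm\alpha$. The slack in row $i$ is at least $(\mb A\mb x+\mb B\mb y)_i+(\mb R_i^T\bm\alpha/\theta_i-1)h_i$. The two families of constraints make this expression non-negative at $h_i=\gamma_i$ and at $h_i=0$, and hence on all of $[0,\gamma_i]$.
\end{proof}

Let $\mathcal Q^{\sf LP}(\mb x)$ be the minimum of $\mb d^T\mb y+\mb r^T\bm\alpha$ in \ref{eq:lpar} for fixed $\mb x$. As in \cite{EFG}, we compare it with $\mathcal Q$ after scaling the first stage.

\begin{lemma}\label{lm:Q}
For every $\mb x\in\mathcal X$, we have $\mathcal Q^{\sf LP}(\zeta_2\mb x)\le\hat\rho\,\mathcal Q(\mb x)$.
\end{lemma}

\begin{proof}
Let $\mb b_i^T$ be the $i$-th row of $\mb B$. Put $g_i'=-\zeta_2\theta_i(\mb A\mb x)_i$ and $g_i=\theta_i\gamma_i+g_i'$. By duality,
\[
\mathcal Q^{\sf LP}(\zeta_2\mb x)=\max_{\bm\omega,\bm\omega'\ge\mb 0}\Big\{\sum_i(g_i\omega_i+g_i'\omega_i')\ \Big|\ \sum_i\theta_i\mb b_i(\omega_i+\omega_i')\le\mb d,\ \ \sum_i\gamma_i\mb R_i\omega_i\le\mb r\Big\}.
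\]
Normalize the rows as in the proof of Theorem~\ref{th:pdb}. The two resulting matrices have $2m$ columns, entries in $[0,1]$, and column sparsities at most $\Delta_1$ and $\Delta_2$. Feasible points satisfy $\omega_i+\omega_i'\le1$. Apply Lemma~\ref{lm:round} to an optimal point to get $(\tilde{\bm\omega},\tilde{\bm\omega}')$, and set
\[
z_i=\theta_i(\tilde\omega_i+\tilde\omega_i')/\zeta_1,\qquad h_i=\gamma_i\tilde\omega_i/\zeta_2 .
\]
Then $\mb z\in\mathcal Z$ and $\mb h\in\mathcal U$. By \eqref{eq:Q} and the inequality $\tilde\omega_i(\tilde\omega_i+\tilde\omega_i')\ge\tilde\omega_i$,
\begin{align*}
\zeta_1\zeta_2\,\mathcal Q(\mb x)&\ge\sum_i(\theta_i\gamma_i\tilde\omega_i+g_i')(\tilde\omega_i+\tilde\omega_i')\\
&\ge\sum_i(g_i\tilde\omega_i+g_i'\tilde\omega_i')\ \ge\ (s-2)\,\mathcal Q^{\sf LP}(\zeta_2\mb x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ar}]
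Affine policies are feasible for \ref{eq:ar}, so Lemma~\ref{lm:policy} gives the first two inequalities. Let $\mb x^*$ be optimal for \ref{eq:ar}. We have $\zeta_2\mb x^*\in\mathcal X$ and $\mb c^T\mb x^*\ge0$. Also $\zeta_2\le\hat\rho$, because $\zeta_1\ge s$. By Lemma~\ref{lm:Q},
\[
z_{\sf LP\text{-}AR}\le\zeta_2\,\mb c^T\mb x^*+\hat\rho\,\mathcal Q(\mb x^*)\le\hat\rho\,z_{\sf AR},
\]
and Lemma~\ref{lm:rho}(c) finishes the proof.
\end{proof}

\section{Optimality of Affine Policies and Tightness of the Analysis}\label{sec:aff}

Part (a) of Theorem~\ref{th:aff} follows from Theorem~\ref{th:hard}: take $\mb A=\mb 0$ in \eqref{eq:Q}, and let either of the two polytopes play the role of $\mathcal U$.

For part (b), we apply the construction of Section~\ref{sec:hard} to a game of small value that affine policies cannot distinguish from a satisfiable one. The game is the standard parity contradiction of Tseitin \cite{Tse}, and the scenarios come from its usual locally consistent distributions. The final averaging argument is an instance of the duality for affine policies; see Ardestani-Jaafari and Delage \cite{AD} and Lecl\`ere \cite{Lec}.

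\head{The Base Game.} Let $U$ be the four nodes of the complete graph $K_4$, let $V$ be its six links, and let $E$ be the twelve incidences. Give each node a parity, so that the four parities have an odd sum. A label of a link is a bit. A label of a node is one of the four assignments of bits to its three links that have the required parity. The map $\pi_{(u,v)}$ reads the bit of $v$. Every link is counted at two nodes, so the game is not satisfiable.

We define three kinds of vectors on $U\times\Gamma$. Each restricts to a probability distribution on the labels of every node $u'$.
\begin{itemize}
\item $\mb h^{u,\alpha}$ is uniform on the labels of $u'$ that agree with $\alpha$ on the links common to $u$ and $u'$.
\item $\mb h^{v,\beta}$ is uniform on the labels of $u'$ that give $v$ the bit $\beta$. There is no condition if $v$ is not incident to $u'$.
\item $\bar{\mb h}$ is uniform on all labels of $u'$.
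\end{itemize}
They have the following properties.
\begin{enumerate}
\item[(i)] The coordinate $(u,\alpha)$ of $\mb h^{u,\alpha}$ equals one.
\item[(ii)] For $\mb x=\mb h^{u,\alpha}$ and any $v$, $X(e,\cdot)$ is a probability distribution that does not depend on $e\in E(v)$.
\item[(iii)] For $e=(u,v)$, the average of $\mb h^{u,\alpha}$ over $\alpha\in\pi_e^{-1}(\beta)$ is $\mb h^{v,\beta}$. The average of $\mb h^{v,\beta}$ over $\beta$ is $\bar{\mb h}$.
\end{enumerate}
To check them, note that two distinct nodes share exactly one link, and that any two bits of a uniform node label are independent and uniform. In (ii), both endpoints of $v$ give it the bit specified by $\alpha$ if $v$ is incident to $u$, and both give it a uniform bit otherwise. The first statement of (iii) is immediate at the two endpoints of $v$. Any other node shares with $u$ a link different from $v$, and the two labels in $\pi_e^{-1}(\beta)$ give that link opposite bits, so the average is uniform there. The remaining statements are immediate.

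\begin{proof}[Proof of Theorem~\ref{th:aff}{\normalfont(b)}]
Fix $\epsilon\in(0,1)$ and take $t$ from Lemma~\ref{lm:sound}. Let $a=(1-\epsilon)\ln\min\{n,L\}$ and $b=(1-\epsilon)\ln\max\{n,L\}$. Let $G$ be the $T$-fold product of the base game, whose vertices, edges and labels are $T$-tuples. By parallel repetition, some $T=O(\ln b)$ gives $\val(G)\le b^{-7}$. The game has size $b^{O(1)}$. It is regular on both sides, with $|E(v)|=2^T$, $|\Gamma|=4^T$ and $|\Sigma|=|\pi_e^{-1}(\beta)|=2^T$. Define $\mb h^{u,\alpha}$, $\mb h^{v,\beta}$ and $\bar{\mb h}$ for $G$ as tensor products. Properties (i)--(iii) are preserved.

Take $\mb A=\mb 0$ and $\mb d=\mb e$. Let the columns of $\mb B$ be the coefficient vectors of the partition constraints of $\mathcal P_t((1-\epsilon)\ln n)$, and let $\mathcal U=\mathcal P_t((1-\epsilon)\ln L)$. Our hypothesis says that $\ln b=o(a)$. By \eqref{eq:count}, the two polytopes eventually have at most $n$ and $L$ constraints, and we repeat constraints to reach these numbers. By \eqref{eq:Q} and Lemma~\ref{lm:sound},
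\[
0<z_{\sf AR}=|U|\,z_t(G,a,b)\le\frac{1+\epsilon}{1-\epsilon}\cdot\frac{|U|}{\rho(\ln n,\ln L)} .
\]

It remains to show that $z_{\sf AFF}\ge|U|$. Write $i=(u,\alpha)$ for a row of $\mb B$. By (ii), each $\mb h^i$ meets every partition constraint with equality, so $\mb h^i\in\mathcal U$. By (iii), $\bar{\mb h}\in\mathcal U$ as well. If column $j$ of $\mb B$ comes from a partition constraint at $v$, then (iii) gives
\[
\sum_iB_{ij}=4^T,\qquad\sum_iB_{ij}\mb h^i=2^T\sum_\beta\mb h^{v,\beta}=4^T\bar{\mb h}.
\]
Every affine policy therefore satisfies $y_j(\bar{\mb h})=4^{-T}\sum_iB_{ij}\,y_j(\mb h^i)$. If the policy is feasible, summing over $j$ and using (i) yields
\[
\mb d^T\mb y(\bar{\mb h})=4^{-T}\sum_i\big(\mb B\mb y(\mb h^i)\big)_i\ge4^{-T}\sum_ih^i_i=|U| .
\]
Since $\epsilon$ was arbitrary, the result follows.
\end{proof}

When $\mb A=\mb 0$, the programs \ref{eq:lpar} and \ref{eq:lp} have the same value. Hence, in the range of Theorem~\ref{th:aff}(b), the worst-case gap of \ref{eq:lp} is also $(1+o(1))\rho(\ln m_1,\ln m_2)$.

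\section{Conclusion}

When the two numbers of constraints are polynomially related, the function $\rho$ is the approximation threshold of both \ref{eq:pdb} and \ref{eq:ar}. In a much wider range, it is the worst-case ratio of the linear programs of \cite{EFG} and of optimal affine policies. These statements are asymptotic: our upper bound \eqref{eq:rhohat} is explicit for all parameters, but the compactness argument behind the lower bounds gives no rate of convergence. We leave open the exact ratio when one polytope has exponentially more constraints than the other, and whether Theorem~\ref{th:ar} extends to arbitrary first-stage polyhedra.

\appendix
\section{Proof of Lemma~\ref{lm:rho}}\label{app:rho}

\noindent\textbf{(a)} The function $\zeta$ is positive, non-decreasing in both arguments and homogeneous of degree one. Hence $\rho$ is non-decreasing and homogeneous of degree one, and it is clearly symmetric. Monotonicity and homogeneity imply that both functions are continuous on the open positive quadrant. Minimizing over $s$ first gives
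\[
\rho(a,a)=\inf_{\lambda>0}\inf_{s>0}\frac{(a+s(e^\lambda-1))^2}{s\lambda^2}=\inf_{\lambda>0}\frac{4a(e^\lambda-1)}{\lambda^2}=\kappa a .
\]

\noindent\textbf{(b)} Let $\lambda_0=\ln(1+a/s)$. For $\lambda\le\lambda_0$ we have $a/\lambda\ge a/\lambda_0$. For $\lambda\ge\lambda_0$ we have $s(e^\lambda-1)/\lambda\ge s(e^{\lambda_0}-1)/\lambda_0=a/\lambda_0$. Thus $\zeta(a,s)\ge a/\ln(1+a/s)$. For $r\ge1$, the inequality $\ln(1+u)\le\min\{u,\sqrt u\}$ gives
\[
s\ln(1+1/s)\ln(1+r/s)\le s\ln(1+1/s)\big(\ln r+\ln(1+1/s)\big)\le\ln r+1 .
\]
So $\rho(1,r)\ge r/(1+\ln r)$, and homogeneity gives the lower bound.

For the upper bound, let $\ell=\ln(b/a)\to\infty$. Suppose that $s\sim a\ell$, $a'=o(s)$ and $b'\sim b$. Choosing $\lambda=\sqrt{a'/s}$ for the first bound below, and $\lambda=\ell-2\ln\ell$ for the second (so that $se^\lambda\sim b/\ell$), we get
\begin{equation}\label{eq:asym}
\zeta(a',s)\le(1+o(1))\,s,\qquad\zeta(b',s)\le(1+o(1))\,b/\ell .
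\end{equation}
Taking $s=a\ell$, $a'=a$ and $b'=b$ proves (b).

\vspace{2mm}
\noindent\textbf{(c)} By symmetry, let $a=\ln\Delta_1\le b=\ln\Delta_2$, so that $a\ge\ln2$ and $b\to\infty$. It suffices to treat sequences along which $b/a\to r\in[1,\infty]$.

If $r<\infty$, then $a\to\infty$. Fix $s_0>0$ and take $s=\lceil s_0a\rceil$ in \eqref{eq:rhohat}. Since $\ln s=o(a)$, we have $\zeta_1/a\to\zeta(1,s_0)$ and $\zeta_2/a\to\zeta(r,s_0)$. Taking the infimum over $s_0$ gives $\limsup\hat\rho/a\le\rho(1,r)=\lim\rho(a,b)/a$.

If $r=\infty$, take $s=\lceil a\ell\rceil$. Then $s\to\infty$, $s\le b+1$ and $b/\ell\to\infty$. We may therefore apply \eqref{eq:asym} with $a'=a+\ln s$ and $b'=b+\ln s$. It gives $\hat\rho\le(1+o(1))b/\ell$, and (b) completes the proof. \qed

\end{document}
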